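\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}

\begin{document}

\title[Imperfect interfaces with arbitrary bonding parameter]{Optimal gradient estimates for conductors with imperfect low-conductivity interfaces and arbitrary bonding parameter}
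\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two nearly touching perfect conductors on whose boundaries the potential satisfies a Robin condition with bonding parameter $\gamma$. We determine the maximal size of the electric field on the whole range $0<\gamma\le\infty$, up to constants independent of $\gamma$ and of the distance $\ve$ between the conductors. The result holds for strictly relatively convex inclusions in every dimension $n\ge2$, with no symmetry or umbilicity assumption. The field stays bounded as $\ve\to0$ for all boundary data if and only if $\gamma\le\gamma_*$. The threshold $\gamma_*$ and the blow-up rate above it are given by the principal eigenvalue of an operator on $\bS^{n-2}$; for two unit balls, $\gamma_*=2/n$. The estimate contains the rates of the perfect and the insulated conductivity problems as its two limits. For $n\ge3$ and large finite $\gamma$, the field can blow up faster than it does between insulators.
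\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The electric field in a composite can become very large in a thin gap between two inclusions. This does not happen if the bonding is ideal and the conductivities stay away from $0$ and $\infty$ \cite{LV,LN}. Real interfaces, however, carry a contact resistance \cite{TR,BM}. We determine how the field between two perfect conductors depends on this resistance, whatever its size.

Let $\Omega\subset\bR^n$, $n\ge2$, contain two inclusions $D_1,D_2$ at a small distance $\ve$, and put $\tO=\Omega\setminus\overline{D_1\cup D_2}$. For perfect conductors with interfaces of low-conductivity type, the potential solves
\begin{equation}\label{main}
\left\{\begin{aligned}
&\Delta u=0&&\text{in }\tO,\\
&u+\gamma\partial_\nu u=K_j&&\text{on }\partial D_j,\ j=1,2,\\
&\int_{\partial D_j}\partial_\nu u\,dS=0,&&j=1,2,\\
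&u=\varphi&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Here $\nu$ points into $D_j$, the constants $K_j$ are unknown, and $\gamma$ is the bonding parameter. We allow $\gamma=\infty$, in which case the second line means $\partial_\nu u=0$.

The two ends of the range of $\gamma$ are well studied; see the survey \cite{DY}. For $\gamma=0$, the perfect conductivity problem, the gradient blows up like $\ve^{-1/2}$, $|\ve\ln\ve|^{-1}$ and $\ve^{-1}$ for $n=2$, $n=3$ and $n\ge4$, respectively \cite{AKL,Yun,BLY}. For $\gamma=\infty$, the insulated problem, the rate is $\ve^{-1/2}$ in the plane \cite{AKL}. For $n\ge3$ it is $\ve^{(\beta-1)/2}$, with $\beta$ as in \eqref{exponents} below. Dong, Li and Yang proved this for balls \cite{DLY}, and obtained the upper bound with an arbitrarily small loss for general inclusions \cite{DLY2}. Li and Zhao \cite{LZ} removed the loss, and proved the matching lower bound for a class of symmetric configurations.

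For $0<\gamma<\infty$ the following is known. We call the gap \emph{umbilical} if its width is $\ve+\mu|x'|^2$ to leading order, for some $\mu>0$.
\begin{itemize}
\item[---] Fukushima, Ji, Kang and Li \cite{FJKL} found that the gradient is bounded for two equal disks in a uniform field along their axis.
\item[---] Dong, Yang and Zhu \cite{DYZ} proved boundedness for general inclusions when $\gamma$ is small. For umbilical gaps and solutions that are odd in a tangential variable, they found the threshold $1/\mu$ and the optimal rate above it.
\item[---] Dong, Li and Zhao \cite{DLZ} obtained estimates that are uniform as $\gamma\to0$. They hold for $\gamma$ below an explicit number $\gamma_0$, with constants that depend on $\gamma_0-\gamma$, and are shown to be optimal for two balls.
\item[---] Dong, Yang and Zhu \cite{DYZ2} recently treated finite internal conductivities and umbilical gaps. In the plane they removed the symmetry assumption. For $n\ge3$ and general data they proved boundedness for $\gamma\le2/(n\mu)$ and an upper bound for larger $\gamma$, with constants depending on $\gamma$. They leave open whether this bound is optimal and whether $2/(n\mu)$ is the true threshold.
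\end{itemize}
Thus, for $n\ge3$, these works do not identify the threshold or the optimal rate for general data, even for balls. They give no sharp exponent for non-umbilical gaps, and no estimate for general data that is sharp uniformly for large $\gamma$. We settle these questions for problem \eqref{main}. Finite internal conductivities are not considered here.

\subsection{Main results}

Let $\Omega$ be a bounded $C^2$ domain. Let $D_1^*,D_2^*\Subset\Omega$ be $C^{2,\sigma}$ domains, $0<\sigma<1$, whose closures meet only at the origin. We assume that $\tO^*=\Omega\setminus\overline{D_1^*\cup D_2^*}$ is connected, which is automatic for convex inclusions. Write $x=(x',x_n)$ and set $D_1=D_1^*+(0',\ve)$, $D_2=D_2^*$. For $|x'|<2R_0$ the facing parts $\Gamma_1,\Gamma_2$ of the boundaries are the graphs $x_n=\ve+f_1(x')$ and $x_n=f_2(x')$, where
\[
f_j(0')=0,\qquad \nabla f_j(0')=0,\qquad M:=\tfrac12D^2(f_1-f_2)(0')>0 .
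\]
Put
\[
\delta(x')=\ve+f_1(x')-f_2(x'),\qquad \eta(x')=\ve+|x'|^2,
\]
\[
\Omega_r(x_0)=\{x:\ |x'-x_0'|<r,\ f_2(x')<x_n<\ve+f_1(x')\},\qquad\Omega_r=\Omega_r(0).
\]
The constants $C,c>0$ depend only on $n$ and the configuration $(\Omega,D_1^*,D_2^*)$, and \emph{never on $\ve$ or $\gamma$}. Further dependence is shown by subscripts, and $A\sim B$ means $cA\le B\le CA$. We take $R_0$ so small that $\delta\sim\eta$ and $\eta\le1$ for $|x'|<2R_0$ and small $\ve$.

Let $a(\theta)=\theta^TM\theta$ on $\bS=\bS^{n-2}$, and define
\begin{equation}\label{eigen}
\lambda(\gamma)=\min_{Y\ne0}\frac{\int_\bS a|\nabla_\bS Y|^2+\frac2\gamma Y^2}{\int_\bS aY^2},\qquad
\lambda_{\rm ins}=\min_{Y\neq0,\ \int_\bS aY=0}\frac{\int_\bS a|\nabla_\bS Y|^2}{\int_\bS aY^2}.
\end{equation}
For $n=2$, the sphere is $\{\pm1\}$ with counting measure and $\nabla_\bS=0$. The exponents $\alpha=\alpha(\gamma)\ge0$ and $\beta\ge0$ are given by
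\begin{equation}\label{exponents}
\alpha(\alpha+n-1)=\lambda(\gamma),\qquad\beta(\beta+n-1)=\lambda_{\rm ins}.
\end{equation}
Thus $\beta=0$ for $n=2$, and we shall see that $0<\beta<1$ for $n\ge3$. The function $\alpha$ is continuous and strictly decreasing, with $\alpha(0+)=\infty$ and $\alpha(\infty)=0$. We define $\gamma_*$ by
\[
\alpha(\gamma_*)=1,\qquad\text{that is,}\qquad\lambda(\gamma_*)=n .
\]
Finally, let $\Theta_2(t)=\min\{1,\sqrt t\}$, $\Theta_3(t)=1/\ln(e+1/t)$, $\Theta_n(t)=1$ for $n\ge4$, and
\begin{equation}\label{E}
\cE(x')=1+\frac{\Theta_n(\ve+\gamma)}{\gamma+\eta(x')}+\Big(\frac1{1+\gamma}+\eta(x')^{\beta/2}\Big)\eta(x')^{\frac{\alpha(\gamma)-1}2}.
\end{equation}

\begin{theorem}\label{upper}
Let $n\ge2$. There is $\ve_0>0$ such that for all $\ve\in(0,\ve_0)$, $\gamma\in(0,\infty]$ and $\varphi\in C^2(\partial\Omega)$, the solution of \eqref{main} satisfies
\[
|\nabla u(x)|\le C\|\varphi\|_{L^\infty(\partial\Omega)}\,\cE(x')\quad\text{in }\Omega_{R_0},\qquad
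|\nabla u|\le C\|\varphi\|_{C^2(\partial\Omega)}\quad\text{in }\tO\setminus\Omega_{R_0}.
\]
\end{theorem}

For $\gamma\le\gamma_*$ the last term of \eqref{E} is at most $2$, and what remains is the bound proved in \cite[Section 5]{DLZ} for $\gamma<\gamma_0$. If $\mu_{\max}$ is the largest eigenvalue of $M$, then \eqref{lambdabounds} below gives
\[
\frac2{n\mu_{\max}}\le\gamma_*\le\frac{2(n-1)}{n\tr M},
\]
whereas the number $\gamma_0$ of \cite{DLZ} is at most $1/((n+1)\mu_{\max})<\gamma_*/2$.

The next theorem shows that the estimate is attained in every configuration and for all values of the parameters. Put
\[
\cN(\ve,\gamma)=\sup\big\{\|\nabla u\|_{L^\infty(\tO)}:\ \|\varphi\|_{C^2(\partial\Omega)}\le1\big\}.
\]

\begin{theorem}\label{lower}
For $n\ge2$, $\ve\in(0,\ve_0)$ and $\gamma\in(0,\infty]$,
\[
\cN(\ve,\gamma)\sim\cE(0')=1+\frac{\Theta_n(\ve+\gamma)}{\ve+\gamma}+\Big(\frac1{1+\gamma}+\ve^{\beta/2}\Big)\ve^{\frac{\alpha(\gamma)-1}2}.
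\]
\end{theorem}

\begin{corollary}\label{cor}
Fix $\gamma\in(0,\infty)$. If $\gamma\le\gamma_*$, then $\|\nabla u\|_{L^\infty(\tO)}$ is bounded as $\ve\to0$ for every $\varphi\in C^2(\partial\Omega)$. If $\gamma>\gamma_*$, there is $\varphi\in C^2(\partial\Omega)$, independent of $\ve$, such that
\[
0<\limsup_{\ve\to0}\ \ve^{\frac{1-\alpha(\gamma)}2}\|\nabla u\|_{L^\infty(\tO)}<\infty .
\]
\end{corollary}

\begin{remark}
If $M=\mu I$, then
\[
\alpha(\gamma)=\frac{-(n-1)+\sqrt{(n-1)^2+8/(\mu\gamma)}}2,\qquad\gamma_*=\frac2{n\mu}.
\]
These are the exponent and the threshold in the upper bound of \cite{DYZ2}. So, for perfect conductors, the question left open there has a positive answer. For example, two unit balls in $\bR^3$ with $\gamma=1$ do not disturb any uniform field, and yet $\cN\sim\ve^{(\sqrt3-2)/2}$.
\end{remark}

\begin{remark}
Let $n\ge3$. As $\gamma\to\infty$ the exponent $(\alpha-1)/2$ tends to $-1/2$, and not to the insulated exponent $(\beta-1)/2$. The factor $(1+\gamma)^{-1}$ reconciles the two: the insulated rate takes over when $\gamma$ reaches the order $\ve^{-\beta/2}$. Since $\alpha\sim1/\gamma$ for $\gamma\ge1$, Theorem \ref{lower} also gives $\sup_{\gamma\ge1}\cN\sim\ve^{-1/2}|\ln\ve|^{-1}$, attained for $\gamma=|\ln\ve|$. At $\gamma=\infty$ it gives the lower bound for the insulated problem without symmetry.
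\end{remark}

We pass to an equation in $n-1$ variables by vertical averaging and then separate variables. This follows \cite{DLY,DLY2} and, for the Robin condition, \cite{DYZ}; a related reduction for cusps appears in \cite{NPT}. For small $\gamma$ we use the auxiliary function of \cite{DLZ} and its distinction between $\gamma\le\eta$ and $\gamma>\eta$. Two further ingredients are needed. One is a weighted estimate that reaches the endpoint exponents with constants uniform in $\gamma$. The other replaces symmetry in the lower bound: we construct a singular solution in the gap alone, and approximate it by solutions of \eqref{main}. The approximation uses the duality argument of Lax \cite{Lax} and Malgrange \cite{Mal}, made uniform in $\ve$ and $\gamma$. It is a compactness argument, so neither the lower constant in Theorem \ref{lower} nor the data attaining it are explicit.

Section \ref{sec2} contains local gradient estimates, and Section \ref{sec3} treats the reduced equation. They are combined in Section \ref{sec4}. Theorem \ref{upper} is proved in Section \ref{sec5}, and Theorem \ref{lower} and Corollary \ref{cor} in Section \ref{sec6}.

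\section{Local gradient estimates}\label{sec2}

\subsection{Preliminaries}
From now on
\[
d=n-1,\qquad b=1/\gamma\in[0,\infty),\qquad\rho=\rho(x')=\eta(x')^{1/2},
\]
and $B'_r$ denotes a ball in $\bR^d$. The function $\rho$ is $1$-Lipschitz. In $\Omega_{2R_0}$ we have $|\nabla f_j|\le C\rho$ and $|x_n|\le C\rho^2$. The estimates that we quote from \cite{GT} also hold for $d=1$, where they concern ordinary differential equations.

Let $(v)_j$ be the mean of $v$ over $\partial D_j$, let $\mathcal H=\{v\in H^1(\tO):v=0\text{ on }\partial\Omega\}$, and put
\[
\cB(u,v)=\int_{\tO}\nabla u\cdot\nabla v+b\sum_j\int_{\partial D_j}(u-(u)_j)(v-(v)_j).
\]
Problem \eqref{main} means that $u=\varphi$ on $\partial\Omega$ and $\cB(u,v)=0$ for all $v\in\mathcal H$, and then $K_j=(u)_j$. For $b=0$ we take this as the definition of $K_j$. There is a unique solution, and
\begin{equation}\label{max}
\|u\|_{L^\infty(\tO)},\ |K_1|,\ |K_2|\le\|\varphi\|_{L^\infty(\partial\Omega)};
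\end{equation}
see \cite[Lemmas 2.1 and 2.2]{DYZ}. The function $w=u-(K_1+K_2)/2$ solves the local problem
\begin{equation}\label{P}
\Delta w=0,\qquad\partial_\nu w+bw=b\kappa\ \text{ on }\Gamma_1,\qquad\partial_\nu w+bw=-b\kappa\ \text{ on }\Gamma_2,
\end{equation}
with $\kappa=(K_1-K_2)/2$. Weak solutions of \eqref{P} are $C^1$ up to $\Gamma_1$ and $\Gamma_2$.

We often use the comparison principle, which follows by testing with the negative part. Suppose $-\Delta z\ge0$ in a subdomain $U$ of $\tO$, that $\partial_\nu z+bz\ge0$ on $\partial U\cap(\partial D_1\cup\partial D_2)$, and that $z\ge0$ on the rest of $\partial U$. Then $z\ge0$ in $U$.

\subsection{A boundary estimate uniform in $\gamma$}
The next lemma is a Lipschitz version of \cite[Theorem 1.4]{DLZ}. We include a short proof.

\begin{lemma}\label{loc}
Let $x\in\tO$ and $0<s\le c$. Suppose that $B_s(x)\subset\Omega$ meets at most one of the $\partial D_j$. Let $w$ be harmonic in $U=B_s(x)\cap\tO$, and let $\partial_\nu w+bw$ be constant on $\Sigma=B_s(x)\cap\partial\tO$. Then
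\[
|\nabla w(x)|\le C\Big(\frac{\osc_Uw}{s}+\frac{\sup_\Sigma|\partial_\nu w|}{1+bs}\Big).
\]
\end{lemma}

\begin{proof}
Rescale to $s=1$. We may assume that $t=\operatorname{dist}(x,\Sigma)<1/8$. If $b\le16$, we use the classical estimate $|\nabla z(x)|\le C(\sup_U|z|+|k|)$ for harmonic $z$ with $\partial_\nu z+bz=k$ constant \cite[Chapter 4]{Lie}. For $z=w-w(x)$ we have $|k|\le\sup_\Sigma|\partial_\nu w|+b\osc_Uw$, and the claim follows.

Let $b>16$. Subtracting a constant, we may assume $w+\gamma\partial_\nu w=0$ on $\Sigma$. Then
\[
m:=\sup_U|w|\le\osc_Uw+\gamma\sup_\Sigma|\partial_\nu w|.
\]
Let $y\in\Sigma$ be nearest to $x$, and let $B_{c_0}(y_0)\subset D_j$ touch $\Sigma$ at $y$, with $c_0\le1/4$. The function $h(\xi)=c_0^{-n}-|\xi-y_0|^{-n}$ is nonnegative and superharmonic in $U$. It satisfies $|\nabla h|\le C_1$, and $h\ge c$ on $\partial B_1(x)$. Comparison with $Cm(h+C_1\gamma)$ gives
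\[
|w(\xi)|\le Cm(|\xi-y|+\gamma)\quad\text{in }U.
\]
If $t\ge\gamma$, apply the interior gradient estimate in $B_{t}(x)$. Otherwise apply the classical estimate above in $B_{2\gamma}(x)$. In both cases $|\nabla w(x)|\le Cm$.
\end{proof}

In the gap, the lemma applies with any $s\le c\,\eta(x')$. Outside a fixed $\Omega_R$ it applies with a fixed $s$.

\subsection{The vertical average}
For a function $w$ in the gap, let $w_j(x')$ be its trace on $\Gamma_j$, and put
\[
\bar w(x')=\fint_{f_2}^{\ve+f_1}w\,dx_n,\qquad g(x')=\fint_{f_2}^{\ve+f_1}|\nabla w|\,dx_n,\qquad J_j=\sqrt{1+|\nabla f_j|^2}.
\]
Differentiating $\delta\bar w$, we find
\[
\delta\nabla\bar w=\int_{f_2}^{\ve+f_1}\nabla_{x'}w\,dx_n+F,\qquad F=(w_1-\bar w)\nabla f_1-(w_2-\bar w)\nabla f_2.
\]
Hence
\begin{equation}\label{avg0}
|w-\bar w|\le\delta g,\qquad|F|\le C\rho^3g,\qquad|\nabla\bar w|\le Cg,\qquad|\nabla F|\le C\rho\sup_{x_n}|\nabla w|.
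\end{equation}
If $w$ solves \eqref{P}, testing with functions of $x'$ gives
\begin{equation}\label{avg}
\dv(\delta\nabla\bar w)=\dv F+H,\qquad H=b(J_1w_1+J_2w_2)-b\kappa(J_1-J_2).
\end{equation}
Since $0\le J_j-1\le C\rho^2$,
\begin{equation}\label{Hest}
|H|\le Cb\big(\sup_{x_n}|w|+\rho^2|\kappa|\big),\qquad|H-2b\bar w|\le Cb\rho^2\big(g+|\bar w|+|\kappa|\big).
\end{equation}

The following estimate is of the anisotropic type introduced for this problem in \cite[Theorem 1.1]{DYZ}; see also \cite{DYZ2}. We need its explicit dependence on $b$ and the freedom to choose the scale $\ell$.

\begin{prop}\label{grad}
There is $R_1>0$ with the following property. Let $\rho=\rho(x_0')\le R_1$ and $0<\ell\le\rho/4$, and let $w\in C^1(\overline{\Omega_\ell(x_0)})$ solve \eqref{P} in $\Omega_\ell(x_0)$. Then
\[
|\nabla w(x_0)|\le C\Big(\frac{\osc w}\ell+\frac{b\ell}{\rho^2}\sup|w|+b\big(\sup|w|+|\kappa|\big)\Big),
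\]
where the oscillation and the suprema are taken over $\Omega_\ell(x_0)$.
\end{prop}

\begin{proof}
Write $\eta=\rho^2$ and $m=b(\sup|w|+|\kappa|)$, so that $|\partial_\nu w|\le m$. Let $y$ be a point where $(\ell-|x'-x_0'|)|\nabla w(x)|$ is at least half of its supremum. Put $2s=\ell-|y'-x_0'|$ and $N=|\nabla w(y)|$. Then $|\nabla w|\le4N$ in $\Omega_s(y)$, and $\ell|\nabla w(x_0)|\le4sN$. It therefore suffices to prove
\begin{equation}\label{goal}
N\le C\Big(\frac{\osc w}s+\frac{bs}\eta\sup|w|+m\Big).
\end{equation}
Let $L\ge2$ be a constant to be fixed. If $s\le L\eta$, then \eqref{goal} follows from Lemma \ref{loc}, with a constant depending on $L$. Assume $s>L\eta$.

On $\Gamma_j$ we have $|\partial_nw|\le Cm+C\rho N$, and $|x_n|\le C_0\eta$ in $\Omega_s(y)$. We compare the harmonic functions $\pm\partial_nw$ with the harmonic function
\[
Cm+C\rho N+4Ns^{-2}\big(|x'-y'|^2+d(C_0^2\eta^2-x_n^2)\big).
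\]
This gives
\[
|\partial_nw|\le Cm+C(\rho+L^{-2})N\quad\text{in }\Omega_\eta(y).
\]

In $B'_s(y')$ the coefficient $\delta/\eta$ is comparable to $1$ and has Lipschitz constant at most $C/s$. By \eqref{avg0}, $|F|\le C\rho^3N$ and $|\nabla F|\le C\rho N$, so $[F]_{C^{1/2}}\le C\eta N$. The interior $C^{1,1/2}$ estimate \cite[Theorem 8.32]{GT} for \eqref{avg} yields
\begin{align*}
\sup_{B'_{s/2}(y')}|\nabla\bar w|&\le C\Big(\frac{\osc w}s+\frac{\sup|F|+s^{1/2}[F]_{C^{1/2}}+s\sup|H|}\eta\Big)\\
&\le C\Big(\frac{\osc w}s+\rho^{1/2}N+\frac{bs}\eta\sup|w|+m\Big).
\end{align*}
The oscillation of $w$ over $\Omega_\eta(y)$ is at most $C\eta(\sup|\partial_nw|+\sup|\nabla\bar w|)$, with suprema over that set. So Lemma \ref{loc} in $B_{c\eta}(y)$ bounds $N$ by $C(\rho^{1/2}+L^{-2})N$ plus the right side of \eqref{goal}. We choose $L$ large and $R_1$ small, and absorb the first term.
\end{proof}

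\section{The equation in reduced dimension}\label{sec3}

Let $q(x')=x'^TMx'=r^2a(\theta)$, where $x'=r\theta$. For $b'\ge0$ the operator
\[
\cA_{b'}Y=a^{-1}\big(-\dv_\bS(a\nabla_\bS Y)+2b'Y\big)
\]
is self-adjoint in $L^2(\bS,a\,d\theta)$, and
\begin{equation}\label{polar}
\dv(q\nabla v)-2b'v=a\big((r\partial_r)^2+d\,r\partial_r-\cA_{b'}\big)v.
\end{equation}
Let $Y_0,Y_1,\dots$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$. Define $p_k\ge0$ by $p_k(p_k+d)=\lambda_k$. If $b'=b$, then $p_0=\alpha$. If $b'=0$ and $n\ge3$, then $Y_0$ is constant and $p_1=\beta>0$.

Using $a\le\mu_{\max}$, and the test function $Y=1$ in \eqref{eigen}, we get
\begin{equation}\label{lambdabounds}
\frac{2b}{\mu_{\max}}\le\lambda(\gamma)\le\frac{2db}{\tr M}.
\end{equation}
If $Me=\mu e$, then $v=e\cdot x'$ solves $\dv(q\nabla v)=2\mu v$. By \eqref{polar}, $Y=e\cdot\theta$ satisfies $\cA_\mu Y=nY$. Since $\int aY=0$, we obtain $\lambda_{\rm ins}<n$, that is, $\beta<1$.

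For $p\ge0$ put $\cK_p(\xi)=\min\{\xi^p,\xi^{-d-p}\}$. This function is nonincreasing in $p$, and $\cK_p(\xi)\cK_p(\xi')\le\cK_p(\xi\xi')$.

\begin{lemma}\label{ode}
Let $v\in H^1(\{r_0<|x'|<R\})$ solve
\[
\dv(q\nabla v)-2b'v=\dv\sF+\sG,\qquad\sF,\sG\in L^2 .
\]
Let $I$ be a set of indices with $p_k\ge p\ge0$ for $k\in I$. Put
\[
y_k(s)=\int_\bS a\,v(s\theta)Y_k\,d\theta,\qquad\omega(s)=\Big(\sum_{k\in I}y_k(s)^2\Big)^{1/2},\qquad
\tilde y_k(s)=y_k(s)-\Big(\frac sR\Big)^{p_k}y_k(R),
\]
and $\mathfrak e(t)=t^{-1}\|\sF(t\,\cdot)\|_{L^2(\bS)}+\|\sG(t\,\cdot)\|_{L^2(\bS)}$. Then, for $r_0\le s\le R$,
\[
\Big(\sum_{k\in I}\tilde y_k(s)^2\Big)^{1/2}\le\frac{r_0}s\Big(\omega(r_0)+\Big(\frac{r_0}R\Big)^p\omega(R)\Big)+C\int_{r_0}^R\cK_p\Big(\frac st\Big)\mathfrak e(t)\frac{dt}t .
\]
\end{lemma}

\begin{proof}
Let $\tau=\ln r$, and write $\sF=r(\mathsf f_r\theta+\mathsf f_\theta)$ with $\mathsf f_\theta$ tangent to $\bS$. Then $\dv\sF=(\partial_\tau+d)\mathsf f_r+\dv_\bS\mathsf f_\theta$. By \eqref{polar},
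\[
(\partial_\tau^2+d\partial_\tau-\lambda_k)\tilde y_k=(\partial_\tau+d)\phi_k+\psi_k,\qquad\tilde y_k(R)=0,
\]
where $\phi_k=\int\mathsf f_rY_k$ and $\psi_k=\int(\sG Y_k-\mathsf f_\theta\cdot\nabla_\bS Y_k)$. We have $(d+2p_k)^2\ge1+\lambda_k$, and $\sum(1+\lambda_k)c_k^2\ge c\|\sum c_kY_k\|^2_{H^1(\bS)}$ for any coefficients $c_k$. By duality,
\[
\sum_k\Big(\phi_k^2+\frac{\psi_k^2}{(d+2p_k)^2}\Big)\le C\mathfrak e^2 .
\]
The function $T_k(\tau)=-\cK_{p_k}(e^\tau)/(d+2p_k)$ is a fundamental solution of the ordinary differential operator, and $|T_k'+dT_k|\le\cK_{p_k}(e^\tau)$. Extend $\phi_k,\psi_k$ by zero, and let
\[
z_k=(T_k'+dT_k)*\phi_k+T_k*\psi_k .
\]
Denote the integral in the statement by $\mathcal I(s)$. Minkowski's inequality gives $(\sum_{k\in I}z_k(s)^2)^{1/2}\le C\mathcal I(s)$.

The difference $\tilde y_k-z_k$ solves the homogeneous equation. Comparing it with the solutions $s^{p_k}$ and $s^{-d-p_k}$, we get
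\[
|\tilde y_k(s)-z_k(s)|\le\cK_p(s/R)|z_k(R)|+\cK_p(s/r_0)\big(|z_k(r_0)|+|\tilde y_k(r_0)|\big).
\]
Now take the $\ell^2(I)$ norm, and use $\cK_p(s/s')\mathcal I(s')\le\mathcal I(s)$ and $\cK_p(s/r_0)\le r_0/s$.
\end{proof}

We shall use the lemma with $r_0=\sqrt\ve$ and $p\le1$. Let $W>0$ be nondecreasing, with $W(t)/t^p$ nonincreasing. Then
\begin{equation}\label{kernel}
\int_{r_0}^R\cK_p\Big(\frac st\Big)\Big(\frac\ve{t^2}+t^\sigma\Big)W(t)\frac{dt}t\le CE(s),\qquad E(s):=R^\sigma W(s)+\Big(\frac{r_0}s\Big)^{1/2}W(r_0).
\end{equation}
For the term with $t^\sigma$, this follows from $\cK_p(s/t)W(t)\le W(s)$. For the other term we use $W(t)\le W(r_0)t/r_0$ and $\cK_p(s/t)\le\min\{1,t/s\}$. They bound it by $W(r_0)\frac{r_0}s(1+\ln\frac s{r_0})$.

\section{Gradient estimates in the narrow region}\label{sec4}

\subsection{The case of small $\gamma$}
Put $\delta_\gamma=\delta+2\gamma$ and
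\[
V=\frac{2x_n-\ve-f_1-f_2}{\delta_\gamma}.
\]
Up to an affine change, this is the auxiliary function of \cite[Section 5.2]{DLZ}. We have $|V|\le\delta/\delta_\gamma$, $|\nabla_{x'}V|\le C\rho/\delta_\gamma$ and $|\Delta V|\le C/\delta_\gamma$. With the upper signs on $\Gamma_1$ and the lower signs on $\Gamma_2$,
\begin{equation}\label{V}
\partial_\nu V=\pm\frac2{\delta_\gamma}+O\Big(\frac\eta{\delta_\gamma}\Big),\qquad V+\gamma\partial_\nu V=\pm1+O\Big(\frac{\gamma\eta}{\delta_\gamma}\Big).
\end{equation}

\begin{prop}\label{small}
There are $0<\gamma_1<\min\{1,\gamma_*\}$ and $0<R_2\le R_1/2$ with the following property. Let $\gamma\le\gamma_1$ and $\sqrt\ve\le R_2$. If $w$ solves \eqref{P} in $\Omega_{2R_2}$ and $\sup|w|+|\kappa|\le1$, then
\[
|\nabla w|\le C\Big(1+\frac{|\kappa|}{\gamma+\eta}\Big)\quad\text{in }\Omega_{R_2}.
\]
\end{prop}

\begin{proof}
Let $P=(x_n-f_2)(\ve+f_1-x_n)/\delta_\gamma$. This function vanishes on $\Gamma_1\cup\Gamma_2$, and
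\[
0\le P\le\delta,\qquad\partial_n^2P=-2/\delta_\gamma,\qquad|\nabla P|+|\Delta_{x'}P|\le C\eta/\delta_\gamma .
\]
For $0<\tau<1$, the function $Q=\eta+\tau P$ therefore satisfies
\[
-\Delta Q\ge\frac{2\tau-C\eta}{\delta_\gamma}-2d,\qquad Q+\gamma\partial_\nu Q\ge(1-C\gamma-C\tau)\eta\quad\text{on }\Gamma_1\cup\Gamma_2 .
\]
We fix $\tau$ small, and then $\gamma_1$ and $R_2$ small. Then $-\Delta Q\ge\tau/\delta_\gamma$ and $Q+\gamma\partial_\nu Q\ge\eta/2$.

The function $z=w-\kappa V$ satisfies $|z|\le1$ and $|\Delta z|\le C/\delta_\gamma$, and $|z+\gamma\partial_\nu z|\le C\eta$ by \eqref{V}. By comparison, $|z|\le CQ$. Hence
\[
|w|\le C\eta\Big(1+\frac{|\kappa|}{\gamma+\eta}\Big)\quad\text{in }\Omega_{2R_2}.
\]
Where $\gamma\le\eta$, Lemma \ref{loc} with $s=c\eta$ gives $|\nabla w|\le C(\sup|w|+|\kappa|)/\eta$. Where $\gamma>\eta$, Proposition \ref{grad} with $\ell=\rho\sqrt\gamma/4$ gives
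\[
|\nabla w|\le C\Big(\frac{\sup|w|}{\sqrt{\gamma\eta}}+\frac{\sup|w|+|\kappa|}\gamma\Big).
\]
The suprema are over regions where $\eta$ is comparable to its value at the point considered. Both bounds imply the claim.
\end{proof}

\subsection{The case $\gamma\ge\gamma_1$}
Here $b\le1/\gamma_1\le C$. Put $\hat\alpha=\min\{\alpha,1\}$. For $n\ge3$ we use \eqref{lambdabounds} to fix $b_0\in(0,1)$ such that $\alpha\le\beta/2$ for $b\le b_0$.

\begin{prop}\label{large}
There is $R_3>0$ with the following property. Let $\gamma\ge\gamma_1$ and $\sqrt\ve\le R\le R_3$. If $w$ solves \eqref{P} in $\Omega_{2R}$ and $\sup|w|+|\kappa|\le1$, then in $\Omega_R$
\begin{itemize}
\item[(A)] $|w|+\rho|\nabla w|\le C(\rho/R)^{\hat\alpha}$;
\item[(B)] $\rho|\nabla w|\le C\big(b(\rho/R)^\alpha+(\rho/R)^\beta\big)$, provided that $n\ge3$ and $b\le b_0$.
\end{itemize}
The constant $C$ does not depend on $R$.
\end{prop}

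\begin{proof}
One argument proves both parts. We run it first for (A), and then for (B) with (A) at hand. The notation in the two cases is as follows.
\[
\begin{array}{c|c|c|c|c|c}
&b'&I&p&W(s)&\Phi\\\hline
\text{(A)}&b&\{k\ge0\}&\hat\alpha&(s/R)^{\hat\alpha}&|w|+\rho|\nabla w|\\
\text{(B)}&0&\{k\ge1\}&\beta&b(s/R)^\alpha+(s/R)^\beta&\rho|\nabla w|
\end{array}
\]
In both cases $W$ is admissible in \eqref{kernel}, and $W(s)\ge\min\{1,s/R\}$. We must bound the finite quantity
\[
\cM=\sup_{\Omega_R}\frac{\Phi}{W(\rho)}.
\]

\textbf{Step 1. Reduction to a bound for $w$.}
Let $k$ be any constant in case (B), and $k=0$ in case (A). Proposition \ref{grad} with $\ell=\rho/4$ gives
\begin{equation}\label{Phi}
\Phi(x)\le C\sup_{\Omega_{\rho/4}(x)}|w-k|+CW(\rho),\qquad x\in\Omega_R .
\end{equation}
In case (B) we used (A) to bound $b|w|$ by $CW(\rho)$. In particular $\Phi\le C$.

Let $L\ge4$ be a constant to be fixed, and let $r_0=\sqrt\ve$. Where $\rho\ge R/(2L)$ we have $\Phi\le CLW(\rho)$. So we may assume that $Lr_0\le R/2$, and it remains to estimate $\Phi$ for $|x'|\le R/2$.

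\textbf{Step 2. Estimates on spheres.}
We rewrite \eqref{avg} as
\[
\dv(q\nabla\bar w)-2b'\bar w=\dv\sF+\sG,\qquad\sF=F+(q-\delta)\nabla\bar w,\qquad\sG=H-2b'\bar w .
\]
We have $|q-\delta|\le\ve+C|x'|^{2+\sigma}$. For $r_0\le|x'|=t\le R$, \eqref{avg0} and \eqref{Hest} therefore give
\begin{equation}\label{source}
t^{-1}|\sF|+|\sG|\le C\Big(\frac\ve{t^2}+t^\sigma\Big)tg+Ct^2+2(b-b')|\bar w| .
\end{equation}
Here $tg\le C\cM W(t)$ and $t^2\le t^\sigma W(t)$. The last term appears only in case (B). There it is at most $Cb(t/R)^\alpha$, and since $\alpha\le\beta/2$,
\[
\int_{r_0}^R\cK_\beta\Big(\frac st\Big)\Big(\frac tR\Big)^\alpha\frac{dt}t\le C\Big(\frac sR\Big)^\alpha .
\]
We apply Lemma \ref{ode} to $v=\bar w$. We have $\omega(R)\le C$ and $\omega(r_0)\le C\cM W(r_0)$; in case (B) the second bound is Poincar\'e's inequality on $\bS$. With \eqref{kernel} we obtain
\begin{equation}\label{modes}
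\Big(\sum_{k\in I}\tilde y_k(s)^2\Big)^{1/2}\le C(1+\cM)E(s)+C(b-b')\Big(\frac sR\Big)^\alpha,\qquad r_0\le s\le R .
\end{equation}
Since $E\le2W$, it follows that $\omega(s)\le CW(s)+C\cM E(s)$.

Put $m(s)=0$ in case (A). In case (B) put $m(s)=\int_\bS a\bar w(s\theta)/\int_\bS a$. In both cases $\omega(s)\sim\|\bar w(s\,\cdot)-m(s)\|_{L^2(\bS)}$. In case (B), integrating \eqref{avg} over $B'_s$ gives
\[
s^{d+1}m'(s)\int_\bS a=\int_{\partial B'_s}\sF\cdot\theta+\int_{B'_s}H .
\]
By \eqref{Hest} and (A), $|H|\le CW(s)$ in $B'_s$. Also $\ve s^{-2}W(s)\le(r_0/s)W(r_0)$. Hence $s|m'(s)|\le CW(s)+C\cM E(s)$. In both cases we conclude that
\begin{equation}\label{L2}
\Big(\fint_{s/2<|x'|<2s}|\bar w-m(s)|^2\Big)^{1/2}\le CW(s)+C\cM E(s),\qquad2r_0\le s\le R/2 .
\end{equation}

\textbf{Step 3. Estimates on annuli.}
Since $b'm(s)=0$, the function $v=\bar w-m(s)$ solves
\begin{equation}\label{veq}
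\dv(\delta\nabla v)-2b'v=\dv F+\sG .
\end{equation}
By \eqref{avg0} and \eqref{Hest},
\begin{equation}\label{data}
s^{-1}|F|+|\sG|+|w-\bar w|\le C(1+s\cM)W(s)\quad\text{for }|x'|\le2s .
\end{equation}
After rescaling by $s$, equation \eqref{veq} is uniformly elliptic on the annulus in \eqref{L2}. The local boundedness estimate \cite[Theorem 8.17]{GT} gives
\begin{equation}\label{annulus}
\sup_{2s/3\le|x'|\le3s/2}|w-m(s)|\le CW(s)+C\cM E(s).
\end{equation}
We use this in \eqref{Phi} with $s=|x'|$, and obtain
\begin{equation}\label{outer}
\Phi\le C\big(1+(R^\sigma+L^{-1/2})\cM\big)W(\rho)\quad\text{for }Lr_0/2\le|x'|\le R/2 .
\end{equation}

\textbf{Step 4. The central region.}
Take $s=Lr_0$. In $B'_s$ the rescaled equation \eqref{veq} is uniformly elliptic with constants depending on $L$, and its zeroth-order coefficient is nonpositive. By the maximum principle \cite[Theorem 8.16]{GT},
\[
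\sup_{B'_s}|v|\le\sup_{\partial B'_s}|v|+C_L\sup_{B'_s}\big(s^{-1}|F|+|\sG|\big).
\]
The first term on the right carries no factor depending on $L$. Since $W(s)\le LW(r_0)$, estimates \eqref{data} and \eqref{annulus} give
\[
\sup_{\Omega_s}|w-m(s)|\le\big(C_L+(C_LR^\sigma+CL^{-1/2})\cM\big)W(r_0).
\]
By \eqref{Phi} and $W(r_0)\le W(\rho)$, the ratio $\Phi/W(\rho)$ is bounded in $\Omega_{s/2}$ by an expression of the same form as this bracket. Together with Step 1 and \eqref{outer}, this shows that
\[
\cM\le C_L+(C_LR^\sigma+CL^{-1/2})\cM .
\]
We fix $L$ large, then $R_3\le R_1/2$ small, and absorb the last term.
\end{proof}

\begin{corollary}\label{largecor}
Under the assumptions of Proposition \ref{large},
\[
|\nabla w|\le C_R\Big(\frac1{1+\gamma}+\rho^\beta\Big)\rho^{\hat\alpha-1}\quad\text{in }\Omega_R .
\]
\end{corollary}

\begin{proof}
If $n=2$ or $b\ge b_0$, the bracket is bounded below, and we use (A). Otherwise we use (B) and $b\sim(1+\gamma)^{-1}$. It suffices to check that $\rho^\beta\le b\rho^\alpha+C\rho^{\alpha+\beta}$. This is clear if $b=0$ or $\rho^{\beta-\alpha}\le b$. In the remaining case $\rho^{\beta/2}>b$. Since $\alpha\le Cb$ by \eqref{lambdabounds}, we then have $\rho^\alpha\ge b^{Cb}\ge c$.
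\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec5}

For small $\gamma$ it remains to estimate $K_1-K_2$. As in \cite{BLY,DLZ}, this comes from the flux conditions. We state the flux computation in a form that also serves for the lower bound.

\begin{lemma}\label{flux}
Let $\gamma\le\gamma_1$. Let $u$ be harmonic in $\tO$ with $u+\gamma\partial_\nu u=K_j$ on $\partial D_j$, and suppose $|u|,|K_1|,|K_2|\le1$. Then
\[
\Big|\int_{\partial D_1}\partial_\nu u-\int_{\partial D_2}\partial_\nu u-(K_1-K_2)\Lambda\Big|\le C,
\]
where $\Lambda$ is a number independent of $u$ with $\Lambda\sim1/\Theta_n(\ve+\gamma)$.
\end{lemma}

\begin{proof}
Let $w$ and $\kappa$ be as in \eqref{P}. Fix a cutoff $0\le\zeta(x')\le1$ supported in $B'_{R_0}$ and equal to $1$ on $B'_{R_0/2}$. Put $\Lambda=2\int\zeta/\delta_\gamma\,dx'$. Integration in polar coordinates gives $\Lambda\sim1/\Theta_n(\ve+\gamma)$.

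Since $|\Delta(\zeta V)|\le C/\delta_\gamma$ and the gap has height $\delta$, Green's identity for $w$ and $\zeta V$ gives
\[
\int_{\Gamma_1\cup\Gamma_2}\zeta\,(V\partial_\nu w-w\partial_\nu V)\,dS=O(1).
\]
On these surfaces $w=\pm\kappa-\gamma\partial_\nu w$ and $\gamma|\partial_\nu w|\le2$. By \eqref{V},
\[
V\partial_\nu w-w\partial_\nu V=(V+\gamma\partial_\nu V)\partial_\nu w\mp\kappa\partial_\nu V=\pm\partial_\nu w-\frac{2\kappa}{\delta_\gamma}+O(1).
\]
As $(J_j-1)/\delta_\gamma\le C$, we get
\[
\int_{\Gamma_1}\zeta\partial_\nu w-\int_{\Gamma_2}\zeta\partial_\nu w=2\kappa\Lambda+O(1).
\]
Away from $\Omega_{R_0/2}$ we have $|\partial_\nu w|\le C$ on $\partial D_j$ by Lemma \ref{loc}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\|\varphi\|_{L^\infty}\le1$, $R=\min\{R_2,R_3\}$ and $\ve_0\le R^2$. By \eqref{max} and Lemma \ref{loc}, $|\nabla u|\le C$ outside $\Omega_R$ and away from $\partial\Omega$. Near $\partial\Omega$, the boundary estimate for the Dirichlet problem gives $|\nabla u|\le C\|\varphi\|_{C^2}$.

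In $\Omega_R$ we consider $w=u-(K_1+K_2)/2$. If $\gamma\le\gamma_1$, Lemma \ref{flux} and the flux conditions give $|\kappa|\le C\Theta_n(\ve+\gamma)$. Proposition \ref{small} then bounds $|\nabla u|$ by the first two terms of \eqref{E}. If $\gamma\ge\gamma_1$, we use Corollary \ref{largecor}. It bounds $|\nabla u|$ by a constant when $\alpha\ge1$, and by the last term of \eqref{E} when $\alpha<1$.
\end{proof}

\section{Proof of the lower bound}\label{sec6}

\subsection{The adjoint problem}
We first show that
\begin{equation}\label{poincare}
\|v\|_{L^2(\tO)}+\|v\|_{L^2(\partial D_1\cup\partial D_2)}\le C\|\nabla v\|_{L^2(\tO)},\qquad v\in\mathcal H .
\end{equation}
Let $\Omega_r^*$ denote $\Omega_r$ for $\ve=0$. For $0<r\le R_0$ the set $\tO^*\setminus\overline{\Omega_r^*}$ is connected, because a path through $\overline{\Omega^*_r}$ can be rerouted through $\Omega_{2r}^*\setminus\overline{\Omega_r^*}$. For small $\ve$, the domain $\tO\setminus\overline{\Omega_{R_0/2}}$ is a uniformly bi-Lipschitz image of such a set. So the usual Poincar\'e and trace inequalities hold there uniformly.

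In the gap we use Hardy's inequality $\int\psi^2\le\frac4{d^2}\int|x'|^2|\nabla\psi|^2$ in $\bR^d$. We take $\psi=\zeta\bar v$, with $\zeta$ as in Lemma \ref{flux}. By \eqref{avg0}, both $|x'|^2|\nabla\bar v|^2$ and $|v-\bar v|^2$ are at most $C\int|\nabla v|^2dx_n$. This proves \eqref{poincare}.

Let $h\in L^2(\Omega_{R_0})$, extended by zero, and let $m=(m_1,m_2)\in\bR^2$. By \eqref{poincare} there is a unique $Z\in\mathcal H$ with
\[
\cB(Z,v)=\int hv+\sum_jm_j(v)_j\quad\text{for all }v\in\mathcal H .
\]
It satisfies
\begin{equation}\label{adj}
-\Delta Z=h,\qquad\partial_\nu Z+bZ=c_j:=b(Z)_j+\frac{m_j}{|\partial D_j|}\ \text{ on }\partial D_j,\qquad\int_{\partial D_j}\partial_\nu Z=m_j .
\end{equation}
Fix a thin neighborhood $\mathcal U$ of $\partial\Omega$ in $\bR^n$. Let $v\in C_c^\infty(\mathcal U)$, and let $u$ solve \eqref{main} with $\varphi=v|_{\partial\Omega}$. Testing with $u-v$ and using $\cB(u,Z)=0$, we get
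\begin{equation}\label{dual}
\int hu+\sum_jm_jK_j=-\int_{\tO}\nabla Z\cdot\nabla v .
\end{equation}

\begin{lemma}\label{ucp}
Let $\ve_k\to0$ and $0\le r\le R_0$. Let $Z_k\in\mathcal H$ be bounded in $L^2$ and harmonic outside $\overline{\Omega_r}$, in the domains with $\ve=\ve_k$. Suppose that $\int\nabla Z_k\cdot\nabla v\to0$ for all $v\in C_c^\infty(\mathcal U)$. Then $Z_k\to0$ in $C^1_{\rm loc}(\tO^*\setminus\overline{\Omega_r^*})$.
\end{lemma}

\begin{proof}
Extend $Z_k$ by zero, and let $Z$ be the weak $L^2$ limit of a subsequence. Then $Z$ is harmonic in $\tO^*\setminus\overline{\Omega_r^*}$, and the convergence there is in $C^1_{\rm loc}$. By assumption $\int Z\Delta v=0$ for $v\in C_c^\infty(\mathcal U)$, so $Z$ is harmonic in $\mathcal U$ as well. It vanishes outside $\Omega$. By analyticity it vanishes in $\mathcal U$, and then in the connected set $\tO^*\setminus\overline{\Omega_r^*}$.
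\end{proof}

Below, $\xi_j$ denotes a point of $\partial D_j$ outside $\overline{\Omega_{R_0}}$ that is fixed relative to $D_j$.

\subsection{The case of small $\gamma$}

\begin{prop}\label{lowsmall}
If $\ve+\gamma$ is sufficiently small, then $\cN(\ve,\gamma)\ge c\,\Theta_n(\ve+\gamma)/(\ve+\gamma)$.
\end{prop}

\begin{proof}
Let $Z$ solve \eqref{adj} with $h=0$ and $m=(1,-1)$, and put $C_*=\gamma\max_j|c_j|$. By comparison $|Z|\le C_*$, and $C_*>0$ since $Z\ne0$. Lemma \ref{flux} applied to $Z/C_*$ gives $2/C_*\le C/\Theta_n(\ve+\gamma)$. Thus $C_*\ge c\,\Theta_n(\ve+\gamma)$.

We claim that $\sup_{\|\varphi\|_{C^2}\le1}|K_1-K_2|\ge cC_*$ for small $\ve+\gamma$. If not, there is a sequence with $\ve_k+\gamma_k\to0$ along which this supremum is $o(C_*)$. By \eqref{dual}, the functions $\hat Z_k=Z/C_*$ satisfy the assumptions of Lemma \ref{ucp} with $r=0$. By Lemma \ref{loc} they are uniformly Lipschitz near $\xi_1$ and $\xi_2$. Hence $\hat Z_k(\xi_j)\to0$, and
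\[
\gamma_kc_j/C_*=\hat Z_k(\xi_j)+\gamma_k\partial_\nu\hat Z_k(\xi_j)\to0,\qquad j=1,2 .
\]
This contradicts the definition of $C_*$, and the claim follows.

Finally, the boundary conditions at $(0',\ve)$ and at $0$ give $|K_1-K_2|\le(\ve+2\gamma)\|\nabla u\|_{L^\infty}$.
\end{proof}

\subsection{The case $\gamma>\gamma_*$}
In this subsection $\hat\alpha=\alpha<1$, and we put
\[
\mathcal R=\Big(\frac1{1+\gamma}+\ve^{\beta/2}\Big)\ve^{\frac{\alpha-1}2}.
\]

\begin{lemma}\label{local}
There are constants $R\le R_3$ and $L\ge1$ with the following property. If $\gamma>\gamma_*$ and $L\sqrt\ve\le R/8$, then \eqref{P} with $\kappa=0$ has a solution $w$ in $\Omega_R$ with
\[
|w|\le1,\qquad\|\nabla w\|_{L^\infty(\Omega_{L\sqrt\ve})}\ge c\mathcal R .
\]
\end{lemma}

\begin{proof}
We use the notation of cases (A) and (B) in the proof of Proposition \ref{large}. Case (B) is considered only when $n\ge3$ and $b\le b_0$. Let $Y$ be a normalized eigenfunction of $\cA_{b'}$ with exponent $p$, so that $p=\alpha$ or $p=\beta$. For $n=2$ every function on $\bS$ is an eigenfunction, and we take $Y$ odd. By elliptic regularity, $\|Y\|_{C^1}\le C$.

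Let $w$ minimize $\int_{\Omega_R}|\nabla w|^2+b\int_{\Gamma_1\cup\Gamma_2}w^2$ subject to $w=Y(x'/R)$ on $\{|x'|=R\}$. Then $w$ solves \eqref{P} with $\kappa=0$, and $|w|\le C$ by comparison. Comparing its energy with that of a radial cutoff of $Y(x'/|x'|)$, we get $\int_{\Omega_R}|\nabla w|^2\le CR^d$. Since $g^2\le\delta^{-1}\int|\nabla w|^2dx_n$, it follows that
\begin{equation}\label{edge}
\int_{R/2}^R\|t\,g(t\,\cdot)\|_{L^2(\bS)}\frac{dt}t\le C .
\end{equation}
In $\Omega_{R/2}$, Proposition \ref{large} gives $\Phi\le CW(\rho)$ and $|w|\le C(\rho/R)^\alpha$. None of these constants depends on $R$.

Let $y(s)=\int_\bS a\bar w(s\theta)Y\,d\theta$, so that $y(R)=1$. We apply Lemma \ref{ode} to this single mode, with the bound \eqref{source}. On $[r_0,R/2]$ we argue as for \eqref{modes}, now with $\cM\le C$. By \eqref{edge}, the interval $[R/2,R]$ contributes at most
\[
C\Big(\frac sR\Big)^p\Big(\frac\ve{R^2}+R^\sigma+b-b'\Big)\le CE(s)+C(b-b')\Big(\frac sR\Big)^\alpha .
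\]
Thus, at $s=Lr_0$,
\[
\Big|y(s)-\Big(\frac sR\Big)^p\Big|\le C(R^\sigma+L^{-1/2})W(s)+C(b-b')\Big(\frac sR\Big)^\alpha .
\]
We fix $R$ small and $L$ large, and allow the constants to depend on them from now on. Then
\[
y(s)\ge c\,\ve^{\alpha/2}\ \text{ in case (A)},\qquad y(s)\ge c\,\ve^{\beta/2}-Cb\,\ve^{\alpha/2}\ \text{ in case (B)}.
\]

Let $N=\|\nabla w\|_{L^\infty(\Omega_s)}$, so that $\osc_{\Omega_s}w\le CsN$. If $\int aY=0$, this gives $y(s)\le CsN$. This applies when $n=2$, where it proves $N\ge c\mathcal R$. It also applies in case (B), where it gives
\begin{equation}\label{NB}
N\ge c\,\ve^{(\beta-1)/2}-Cb\,\ve^{(\alpha-1)/2}.
\end{equation}

In case (A) with $n\ge3$ we use the divergence theorem in $\Omega_s$. The lateral boundary has area at most $Cs^{d+1}$, so
\[
b\,\Big|\int_{(\Gamma_1\cup\Gamma_2)\cap\partial\Omega_s}w\,dS\Big|\le Cs^{d+1}N .
\]
With the oscillation bound, this yields $b\sup_{\Omega_s}|w|\le CsN$. Hence $b\,y(s)\le CsN$, and
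\begin{equation}\label{NA}
N\ge c\,b\,\ve^{(\alpha-1)/2}.
\end{equation}
If $b\ge b_0$, then \eqref{NA} suffices. If $b\le b_0$, we add a large multiple of \eqref{NA} to \eqref{NB}. This shows that one of the two solutions has
\[
N\ge c\big(b\,\ve^{(\alpha-1)/2}+\ve^{(\beta-1)/2}\big)\ge c\mathcal R .
\]
Dividing $w$ by a constant, we also have $|w|\le1$.
\end{proof}

\begin{lemma}\label{runge}
Fix $R\le R_0$ and $\tau>0$. There are $N_0,\ve_1>0$ with the following property. Let $\ve<\ve_1$ and $\gamma\ge\gamma_1$, and let $w$ solve \eqref{P} in $\Omega_R$ with $\kappa=0$ and $|w|\le1$. Then there is $\varphi$ with $\|\varphi\|_{C^2}\le N_0$ for which the solution of \eqref{main} satisfies
\[
\|u-w\|_{L^\infty(\Omega_{R/4})}+|K_1|+|K_2|\le\tau .
\]
\end{lemma}

\begin{proof}
The function $u-w$ satisfies Robin conditions with constants $K_j$. Local boundedness at the fixed scale $R$ \cite[Chapter 5]{Lie} controls it on $\{|x'|=R/4\}$. The comparison principle then gives
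\[
\|u-w\|_{L^\infty(\Omega_{R/4})}\le C_R\big(\|u-w\|_{L^2(\Omega_{R/2})}+|K_1|+|K_2|\big).
\]
So it suffices to approximate $(w,0,0)$ by $(u,K_1,K_2)$ in the Hilbert space $L^2(\Omega_{R/2})\times\bR^2$.

Suppose that this fails. Then there are $\tau>0$, $\ve_k\to0$, $b_k\le1/\gamma_1$ and solutions $w_k$ such that $(w_k,0,0)$ has distance at least $\tau$ from the set
\[
\{(u,K_1,K_2):\|\varphi\|_{C^2}\le k\}.
\]
This set is convex and symmetric. By separation, there are unit vectors $(h_k,m_k)$ with
\begin{equation}\label{sep}
\int h_kw_k\ge\tau+k\sup_{\|\varphi\|_{C^2}\le1}\Big|\int h_ku+\sum_jm_{k,j}K_j\Big| .
\end{equation}
The left side is bounded, so the supremum tends to zero.

Let $Z_k$ and $c_{k,j}$ be given by \eqref{adj} with the data $(h_k,m_k)$. By \eqref{poincare}, $\|Z_k\|_{H^1}+|c_{k,j}|\le C$. By \eqref{dual}, Lemma \ref{ucp} applies with $r=R/2$. Let $U_k$ be the union of $\Omega_{3R/4}\setminus\Omega_{5R/8}$ and small fixed neighborhoods of $\xi_1,\xi_2$ in $\tO$. On $U_k$ the functions $Z_k$ and $\nabla Z_k$ are uniformly bounded, by local boundedness and Lemma \ref{loc}. Hence
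\[
\sup_{U_k}|Z_k|+\|\nabla Z_k\|_{L^2(U_k)}\to0 .
\]
Testing \eqref{adj} with a cutoff $\psi\ge0$ around $\xi_j$, we find
\[
c_{k,j}\int_{\partial D_j}\psi=\int\nabla Z_k\cdot\nabla\psi+b_k\int_{\partial D_j}Z_k\psi\to0 .
\]
So $c_{k,j}\to0$.

Let $\zeta(x')$ be a cutoff supported in $B'_{3R/4}$ and equal to $1$ on $B'_{5R/8}$. We test \eqref{adj} with $\zeta w_k$, test the equation of $w_k$ with $\zeta Z_k$, and subtract. The result is
\[
\int h_kw_k=\int(w_k\nabla Z_k-Z_k\nabla w_k)\cdot\nabla\zeta-\sum_jc_{k,j}\int_{\Gamma_j}\zeta w_k .
\]
By Lemma \ref{loc}, $|\nabla w_k|\le C_R$ on the support of $\nabla\zeta$. So the right side tends to zero, which contradicts \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Since $\cE(x')\le C\cE(0')$, the upper bound is contained in Theorem \ref{upper}. Any fixed nonconstant $\varphi$ shows that $\cN\ge c$. This gives the lower bound wherever $\cE(0')$ is bounded.

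If $\gamma\le\gamma_*$, then $\cE(0')$ is bounded unless $\ve+\gamma$ is small. In that case Proposition \ref{lowsmall} applies.

If $\gamma>\gamma_*$, then $\cE(0')\le C+\mathcal R$, and we may assume that $\ve$ is small. Take $R,L,w$ from Lemma \ref{local}, and then $u$ from Lemma \ref{runge}. The function $u-w-(K_1+K_2)/2$ solves \eqref{P} in $\Omega_{R/4}$, and both its supremum and its $|\kappa|$ are at most $\tau$. In $\Omega_{L\sqrt\ve}$ we have $\rho\sim\sqrt\ve$. Corollary \ref{largecor}, with $R/8$ in place of $R$, gives
\[
|\nabla(u-w)|\le C\tau\mathcal R\quad\text{in }\Omega_{L\sqrt\ve},
\]
where $C$ does not depend on $\tau$. Fixing $\tau$ small, we obtain $\|\nabla u\|_{L^\infty}\ge c\mathcal R/2$ with $\|\varphi\|_{C^2}\le N_0$. Hence $\cN\ge c\mathcal R/(2N_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bounds follow from Theorem \ref{upper}. Let $\gamma>\gamma_*$. By Theorem \ref{lower}, there are $\ve_k\to0$ and $\varphi_k$ with $\|\varphi_k\|_{C^2}\le1$ whose solutions satisfy $\|\nabla u_k\|_{L^\infty}\ge c_\gamma\ve_k^{(\alpha-1)/2}$. For large $k$ this lower bound holds in $\Omega_{R_0}$, since $\nabla u_k$ is bounded elsewhere.

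Passing to a subsequence, we may assume that $\varphi_k$ converges uniformly. Take $\varphi=\varphi_{k_0}$, and let $u$ be its solution for $\ve=\ve_k$. By Theorem \ref{upper},
\[
\|\nabla(u-u_k)\|_{L^\infty(\Omega_{R_0})}\le C\|\varphi_{k_0}-\varphi_k\|_{L^\infty}\,\ve_k^{(\alpha-1)/2}.
\]
If $k_0$ is large, this is at most $\frac12c_\gamma\ve_k^{(\alpha-1)/2}$ for all $k\ge k_0$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} H. Ammari, H. Kang, M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{BLY} E. S. Bao, Y. Y. Li, B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{BM} Y. Benveniste, T. Miloh, Neutral inhomogeneities in conduction phenomena, J. Mech. Phys. Solids 47 (1999), 1873--1892.

\bibitem{DLZ} H. Dong, H. Li, Y. Zhao, Optimal gradient estimates for conductivity problems with imperfect low-conductivity interfaces, arXiv:2510.10615.

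\bibitem{DLY} H. Dong, Y. Y. Li, Z. Yang, Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, J. Eur. Math. Soc. 27 (2025), 3275--3296.

\bibitem{DLY2} H. Dong, Y. Y. Li, Z. Yang, Gradient estimates for the insulated conductivity problem: the non-umbilical case, J. Math. Pures Appl. 189 (2024), 103587.

\bibitem{DY} H. Dong, Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{DYZ} H. Dong, Z. Yang, H. Zhu, Gradient estimates for the conductivity problem with imperfect bonding interfaces, J. Reine Angew. Math. (2026); arXiv:2409.05652.

\bibitem{DYZ2} H. Dong, Z. Yang, H. Zhu, The conductivity problem with imperfect bonding interfaces and finite internal conductivities, arXiv:2610.05708.

\bibitem{FJKL} S. Fukushima, Y.-G. Ji, H. Kang, X. Li, Finiteness of the stress in presence of closely located inclusions with imperfect bonding, Math. Ann. (2024), DOI 10.1007/s00208-024-02968-9.

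\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, Berlin, 2001.

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{LZ} H. Li, Y. Zhao, Optimal gradient estimates for the insulated conductivity problem with general convex inclusions case, arXiv:2404.17201.

\bibitem{LN} Y. Y. Li, L. Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y. Y. Li, M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{Lie} G. M. Lieberman, Oblique Derivative Problems for Elliptic Equations, World Scientific, Hackensack, NJ, 2013.

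\bibitem{Mal} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1955--56), 271--355.

\bibitem{NPT} S. A. Nazarov, N. Popoff, J. Taskinen, Plummeting and blinking eigenvalues of the Robin Laplacian in a cuspidal domain, arXiv:1809.10963.

\bibitem{TR} S. Torquato, M. D. Rintoul, Effect of the interface on the properties of composite media, Phys. Rev. Lett. 75 (1995), 4067--4070.

\bibitem{Yun} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, SIAM J. Appl. Math. 67 (2007), 714--730.

\end{thebibliography}
\end{document}
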